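\documentclass[aps,pra]{revtex4}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Tr}{\mathrm{Tr}\,}

\begin{document}

\title{Critical Temperature of a Lattice Bose Gas with Random On-Site Energies Beyond Perturbation Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the condensation temperature of ideal bosons on a cubic lattice of side $L$ whose on-site energies are independent Gaussian variables of variance $v^2$, in units of the hopping. We prove that, to leading order, the disorder shifts the critical temperature as much as a gap of known size would in the clean lattice. For weak disorder and $L$ much larger than $v^{-2}$, the relative shift is positive at every filling and proportional to $v^2\ln(Lv^2)$, with an explicit coefficient. At large filling it is $0.025\,v^2\ln(Lv^2)$, which exceeds the known first-order value $0.0125\,v^2$ by an unbounded factor. The same formula describes the crossover to fixed disorder, where the critical temperature grows as $\sqrt{\ln L}$.
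\end{abstract}
\maketitle

\section{Introduction}

Experiments with ultracold atoms can place bosons in a controlled random or quasiperiodic potential while keeping their interaction negligible \cite{exp}. A basic thermodynamic question is then how the disorder moves the temperature at which an ideal gas condenses.

For a cubic lattice with Gaussian on-site energies of variance $v^2t^2$, where $t$ is the hopping, this question was studied by Dell'Anna, Fantoni, Sodano and Trombettoni \cite{dfst09,dfst08}. A replica expansion to first order in $v^2$ gave, at large filling,
\begin{equation}
\frac{\delta T_c}{T_c^{(0)}}=\frac{3v^2}{16\pi^2{\sf W}(1)}\approx0.0125\,v^2,
\label{old}
\end{equation}
where ${\sf W}(1)\approx1.5164$ is Watson's integral. At small filling they found a negative shift, as Lopatin and Vinokur had in the continuum \cite{lv}. They also pointed out that infrared divergences prevent the expansion from being continued \cite{dfst09}.

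The chemical potential of an ideal gas stops at the lowest one-particle level. In a large sample this level belongs to a rare deep well \cite{tails}, which no finite order of the expansion sees. Falco, Nattermann and Pokrovsky estimated that its depth grows as $\ln^2L$ \cite{fnp}. Hsu and Labb\'e proved this, with the exact constant, for white noise in the continuum \cite{hl}. On the lattice, Elgart controlled the Green function below the renormalized band edge for bounded disorder \cite{elgart}. For potentials bounded from below, it is known rigorously that such tail states favour condensation \cite{kl,lpz}, and that a spectral gap estimate leads to condensation in a single state \cite{kps,sznitman}. None of these works gives the shift of $T_c$ for the model of \cite{dfst09}.

Here we compute that shift rigorously, at every filling. For weak disorder and large filling we obtain, in place of Eq.~(\ref{old}),
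\begin{equation}
\frac{\delta T_c}{T_c^{(0)}}=(1+o(1))\,\frac{9\,v^2\ln(Lv^2)}{4\pi\cN\,{\sf W}(1)}\approx0.025\,v^2\ln(Lv^2),
\label{new}
\end{equation}
where $\cN\approx18.9$ is the mass of the ground state of the cubic nonlinear Schr\"odinger equation. Eq.~(\ref{new}) holds when $v^2\ln L\to0$ and, for instance, $L\ge v^{-2-\epsilon}$. It is a limit of the general result (\ref{main}), which has no upper restriction on $L$.

Section II defines the model and the asymptotic regime. Section III removes the short-scale part of the disorder by a change of variables. Section IV locates the lowest levels, which fix the critical chemical potential. Section V computes the density of excited particles and the critical temperature, and Section VI concludes.

\section{The Model Hamiltonian}

We consider
\begin{equation}
\hat H=-t\sum_{\langle x,x'\rangle}\big(\hat b^\dag_x\hat b_{x'}+\hat b^\dag_{x'}\hat b_x\big)+\sum_xV_x\hat b^\dag_x\hat b_x,\qquad V_x=v\,t\,g_x,
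\end{equation}
on a periodic cube with $N_S=L^3$ sites and $f$ particles per site. The $g_x$ are independent standard Gaussian variables. We set $t=k_B=1$ and add $6$ to all energies. The one-particle Hamiltonian is then $H=-\Delta+V$, with eigenvalues $E_0<E_1\le\cdots$, and the clean dispersion is $E_{\bf k}=2\sum_{a=1}^3(1-\cos k_a)$.

Let $n_T(E)=1/(e^{E/T}-1)$. The critical temperature of a sample is the temperature at which its excited states saturate:
\begin{equation}
\frac1{N_S}\sum_{j\ge1}n_{T_c}(E_j-E_0)=f.
\label{Tc}
\end{equation}
The left side increases with the temperature, so $T_c$ is unique. Since $n_{\lambda T}\le\lambda n_T$ for $\lambda\le1$, the ground state holds at least a fraction $1-T/T_c$ of the particles when $T<T_c$. For the clean lattice with the chemical potential a distance $E$ below the band, we define
\begin{equation}
F(T,E)=\int_{BZ}\frac{d{\bf k}}{(2\pi)^3}\,n_T(E_{\bf k}+E),\qquad F(T_*(E),E)=f.
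\label{F}
\end{equation}
The clean critical temperature is $T_c^{(0)}=T_*(0)$, and $\delta T_c=T_c-T_c^{(0)}$. We shall use the expansion \cite{joyce,dfst09}
\begin{equation}
\int_{BZ}\frac{d{\bf k}}{(2\pi)^3}\frac1{E_{\bf k}+m^2}=w-\frac m{4\pi}+O(m^2),\qquad w=\frac{{\sf W}(1)}6.
\label{watson}
\end{equation}

{\em Asymptotic regime.} All limits are taken along sequences $(L,v,f)$ such that
\begin{equation}
0<v\le1,\qquad f\ge f_0>0,\qquad \ell\equiv3\ln(Lv^2),\qquad \frac{\ell}{\sqrt{\ln(2/v)}}\to+\infty.
\label{regime}
\end{equation}
This includes $L\to\infty$ at fixed $v$, and $v\to0$ with $L\ge v^{-2-\epsilon}$. Limits of random quantities are in probability, and ``w.h.p.'' means with probability tending to one. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$. The positive constants $C,c$ may depend on fixed parameters and may change from line to line. For a random variable, $\Xi\prec a$ means $(\E|\Xi|^p)^{1/p}\le C_pa$ for every finite $p$. By H\"older's inequality such bounds can be multiplied. The notation $\|\cdot\|_p$ is reserved for lattice norms, with $\|\cdot\|=\|\cdot\|_2$.

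{\em Depth of the optimal well.} Put $s=v^2\ell$ and, with $\phi$ ranging over real functions on $\mathbb Z^3$,
\begin{equation}
\cE=\cE(s)=\sup_{\|\phi\|=1}\Big\{\sqrt{2s}\,\|\phi\|_4^2-\|\nabla\phi\|^2\Big\}.
\label{depth}
\end{equation}
This is a convex increasing function of $\sqrt s$ that vanishes at $0$, and $\sqrt{2s}-6\le\cE\le\sqrt{2s}$. Let $Q$ be the positive radial decaying solution of $-\Delta Q+Q=Q^3$ on $\mathbb R^3$, and let $\cN=\int Q^2$. Numerically $\cN\approx18.9$ \cite{bp}. Then
\begin{equation}
\cE(s)=(1+o(1))\,(s/2\cN)^2\qquad(s\to0).
\label{smalls}
\end{equation}

To see this, recall the sharp inequality $\int\phi^4\le C_*(\int|\nabla\phi|^2)^{3/2}(\int\phi^2)^{1/2}$ on $\mathbb R^3$, with $C_*=4/(3^{3/2}\cN)$ \cite{weinstein}. Trilinear interpolation of a lattice function does not increase $\|\phi\|$ or $k=\|\nabla\phi\|$, and it changes $\|\phi\|_4$ by $O(k)$. Hence $\|\phi\|_4^2\le C_*^{1/2}k^{3/2}(1+Ck^{1/4})^2$. Only $k^2\le\sqrt{2s}$ matters in (\ref{depth}), and $\max_k(\sqrt{2sC_*}\,k^{3/2}-k^2)=(s/2\cN)^2$. This gives the upper bound. The lower bound follows by sampling a smooth, compactly supported near-optimizer, dilated to size $1/s$.

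From these facts and convexity one gets, uniformly in $s$,
\begin{equation}
\cE(\theta s)\le\sqrt\theta\,\cE(s)\ \ (\theta\le1),\qquad \cE(4s)\lesssim\cE(s),\qquad \lim_{\theta\to1}\cE(\theta s)/\cE(s)=1.
\label{regular}
\end{equation}

By passing to subsequences it is enough to treat two cases: $s\to0$ (case A), and $s\to s_\infty\in(0,\infty]$ (case B). The size of the well is $1/m$, where $m=\min(1,\sqrt{\cE})$. In case A, $m\asymp v^2\ell$. In case B, $m\asymp1$ and $v^2\gtrsim1/\ell$. In both cases
\begin{equation}
m\lesssim v^2\ell,\qquad \ln(N_Sm^3)=\ell+O(\ln\ell).
\label{entropy}
\end{equation}

\section{Effective Quadratic Form}

We now show that, in a typical region of size $1/m$, the disorder only lowers the energy by $v^2w$. We use the exponential change of variables of Hairer and Labb\'e \cite{hairer}, which was applied to quadratic forms in \cite{forms}. Until the last paragraph of this Section we are in case A. All estimates remain valid if $m$ is replaced by a fixed multiple of it. The small parameter is
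\begin{equation}
\delta=\ell^{-1/2}+\ell^{-1}\sqrt{\ln(2/v)}\to0,\qquad v^2\lesssim m\delta^2,\qquad v^2\sqrt{\ln(1/m)}\lesssim m\delta.
\label{delta}
\end{equation}

Let $|x|$ be the graph distance from the origin, $r=r(x)=1+|x|$ and $\omega=e^{-cm|x|}/r$. Decreasing $c$ absorbs powers of $mr$, so that for example $m\omega\lesssim\omega/r$ and $v\sqrt r\,\omega\lesssim\delta\omega$. We shall also use $\sum_zr(z)^{-2}r(x-z)^{-2}\lesssim1/r(x)$.

Let $\gamma(x)=(-\Delta+m^2)^{-1}(x,0)$. The $j$-th differences of the heat kernel of $\mathbb Z^3$ at time $\tau$ are bounded by $C(1+\tau)^{-(3+j)/2}\exp[-c|x|^2/(1+\tau+|x|)]$, as one sees by shifting the contour in its Fourier integral. We integrate against $e^{-m^2\tau}$ and $\tau e^{-m^2\tau}$, and sum over periodic images using $mL\to\infty$. This gives
\begin{equation}
\gamma\lesssim\omega,\quad|\nabla\gamma|\lesssim\frac\omega r,\quad\gamma*\gamma\lesssim\frac1m,\quad|\nabla(\gamma*\gamma)|\lesssim\frac1{\sqrt{mr}},\quad|\nabla\nabla(\gamma*\gamma)|\lesssim\frac1r,
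\label{green}
\end{equation}
and, with (\ref{watson}), $\gamma(0)=w-m/4\pi+o(m)$.

Define $Y=-\gamma*V$ and $u=e^Y$. For a neighbour $x'$ of $x$ write $D=Y_{x'}-Y_x$, and let $\sum'$ denote the sum over the six neighbours. The covariance of $Y$ is $v^2\gamma*\gamma$. Thus, if $\tilde D$ is a difference at $\tilde x$ and $\sigma=v\,r(x-\tilde x)^{-1/2}$,
\begin{equation}
|\E Y_xY_{\tilde x}|\lesssim\delta^2,\quad|\E DY_{\tilde x}|\lesssim\sigma,\quad|\E D\tilde D|\lesssim\sigma^2,\quad\E(Y_x-Y_0)^2\lesssim v^2r(x).
\label{cov}
\end{equation}
For the last bound, split $\sum_z[\gamma(x-z)-\gamma(z)]^2$ at $|z|=2|x|$. Since $V_x=\sum'D-m^2Y_x$, summation by parts over the bonds $b=\{x,x'\}$ gives
\begin{gather}
\langle u\phi,(H+v^2w)u\phi\rangle=\sum_bu_xu_{x'}(\nabla_b\phi)^2+\sum_xP_x\phi_x^2,
\label{form}\\
P_x=u_x[(H+v^2w)u]_x=e^{2Y_x}\Big[v^2w-m^2Y_x-{\sum}'(e^D-1-D)\Big].
\label{P}
\end{gather}

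{\em The effective potential is weak.} Let $P^{(2)}_x=v^2w-\frac12\sum'D^2$. We claim that, for every deterministic kernel with $|a_x|\lesssim\omega/r$,
\begin{equation}
\sum_xa_xP_x\prec m\delta,\qquad\sum_xa_xP^{(2)}_x\prec m\delta.
\label{weak}
\end{equation}

Let $C_0=\E Y_x^2$ and $\kappa=\frac12\E D^2$. Then $\E V_xY_x=-v^2\gamma(0)$ and $6\kappa=v^2\gamma(0)-m^2C_0=v^2w+O(v^2m)$. Wick ordering of $P_x=e^{2Y_x}(V_x+v^2w+6)-\sum'e^{Y_x+Y_{x'}}$ yields
\begin{equation}
e^{-2C_0}P_x=\;:\!e^{2Y_x}\Big\{c_0-m^2Y_x+(1-e^{-\kappa}){\sum}'D-e^{-\kappa}{\sum}'(e^D-1-D)\Big\}\!:,
\label{wick}
\end{equation}
where $c_0=v^2w-2v^2\gamma(0)+6(1-e^{-\kappa})=O(v^2m)$. The first two terms are $\prec m^2\delta$, and $\sum|a_x|\lesssim1/m$, so they obey (\ref{weak}).

For the other two we use hypercontractivity \cite{janson}. If $\Xi=\sum_n\Xi_n$ is a Wiener chaos expansion and $p\ge2$, then $(\E|\Xi|^p)^{2/p}\le\sum_n(p-1)^n\E\Xi_n^2$. For Wick-ordered expressions the right side is the second moment with every covariance multiplied by $p-1$. Write $e^D-1-D=\int_0^1(1-\tau)\partial_\tau^2e^{\tau D}d\tau$. The pairing of the terms at $x$ and $\tilde x$ is then obtained by differentiating
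\[
\exp\big\{(p-1)\,\E(2Y_x+\tau D)(2Y_{\tilde x}+\tilde\tau\tilde D)\big\}
\]
in $\tau$ and $\tilde\tau$. By (\ref{cov}) the exponential is bounded and each derivative costs a factor $\sigma$. The pairing is therefore $O(\sigma^4)$ for the fourth term of (\ref{wick}), and $O(\kappa^2\sigma^2)=O(\sigma^4+v^8)$ for the third. Now
\[
\sum_{x,\tilde x}|a_xa_{\tilde x}|(\sigma^4+v^8)\lesssim v^4\ln(1/m)+v^8/m^2\lesssim m^2\delta^2,
\]
which proves the first bound in (\ref{weak}). The second follows in the same way, because $P^{(2)}$ has mean $O(v^2m)$ and covariance $O(\sigma^4)$.

Applying (\ref{weak}) with $a=\nabla\gamma$ and $a=m\gamma$, we obtain
\begin{equation}
P=(-\Delta+m^2)\Phi,\qquad\Phi=\gamma*P,\qquad\nabla\Phi\prec m\delta,\qquad m\Phi\prec m\delta.
\label{Phi}
\end{equation}

{\em Local comparison with the clean lattice.} Fix $K$, and let $B$ be a union of at most two cubes of side at most $K/m$. A function $\phi$ supported in $B$ can be regarded as a function on $\mathbb Z^3$. It therefore satisfies the Sobolev inequality $\|\phi\|_6\lesssim\|\nabla\phi\|$, and hence $\|\phi\|_4\lesssim\|\nabla\phi\|^{3/4}\|\phi\|^{1/4}$.

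Put $\|\phi\|_*^2=\|\nabla\phi\|^2+m^2\|\phi\|^2$, and let $S$ be the maximum of $|Y|$ over $B$ and its neighbours. By (\ref{cov}), Dudley's entropy bound and Gaussian concentration \cite{lt}, we have $S\prec\delta$ and $e^S\prec1$. Summation by parts in (\ref{Phi}) and H\"older's inequality give
\begin{equation}
\Big|\sum_xP_x\phi_x^2\Big|\le X_0\,\|\phi\|_*^{7/4}(m\|\phi\|)^{1/4},\qquad X_0=Cm^{-1/4}\big\||\nabla\Phi|+m|\Phi|\big\|_{4,B}\prec\delta,
\end{equation}
where we used $|B|\lesssim m^{-3}$. This has two consequences. First, by (\ref{form}) and Young's inequality,
\begin{equation}
\langle u\phi,(H+v^2w+m^2)u\phi\rangle\ge\tfrac12e^{-2S}\|\phi\|_*^2-CX_0^8e^{14S}m^2\|\phi\|^2.
\label{coercive}
\end{equation}
Second, there is a random variable $X\to0$, uniformly in the position of the cubes, such that for all $\phi$ supported in $B$
\begin{equation}
|u^2-1|\le X\ \text{ on }B,\qquad\big|\langle u\phi,(H+v^2w)u\phi\rangle-\|\nabla\phi\|^2\big|\le X\big(\|\nabla\phi\|^2+\cE\|\phi\|^2\big).
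\label{local}
\end{equation}

Eq.~(\ref{local}) also holds in case B, with $u=1$. Indeed $B$ then has a bounded number of sites, and $v/\cE\lesssim v/\sqrt s=\ell^{-1/2}$.

\section{Shift of the Chemical Potential}

At condensation the chemical potential reaches $E_0$. Let $\lambda_\theta=-v^2w-\cE(\theta s)$. In this Section we prove, in both cases, that
\begin{gather}
E_0=-v^2w-(1+o(1))\,\cE,
\label{E0}\\
\#\{j:E_j<\lambda_{3/4}\}\le e^{\ell/2}\quad\text{w.h.p.},
\label{count}\\
E_1-E_0\ge m^2\ell^{-6}\quad\text{w.h.p.}
\label{gap}
\end{gather}
In case A, Eq.~(\ref{E0}) is a lattice counterpart of the theorem of \cite{hl}, with the same constant. As in that work, we reduce the problem to a large deviation estimate in small cubes.

We say that $\psi\ne0$ is {\em below} $\lambda$ if $\langle\psi,H\psi\rangle\le\lambda\|\psi\|^2$. Two standard facts will be used.

The first is the localization formula. Cover the lattice by $O(N_S/R^3)$ cubes $B$ of side $R$, each meeting a bounded number of the others. Choose $\chi_B$ supported in $B$, with $\sum_B\chi_B^2=1$ and $|\nabla\chi_B|\lesssim1/R$. Then
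\begin{equation}
\langle\psi,H\psi\rangle=\sum_B\langle\chi_B\psi,H\chi_B\psi\rangle+O(R^{-2})\|\psi\|^2.
\label{ims}
\end{equation}
In particular, if $\psi$ is below $\lambda$, then some $\chi_B\psi$ is below $\lambda+CR^{-2}$. Cubes of side $K/m$ will be called {\em small}. By (\ref{entropy}), there are $e^{(1+o(1))\ell}$ of them in the cover.

The second fact is that the second eigenvector of $H$, or of its restriction to a cube, changes sign. Its positive and negative parts have disjoint supports. Both are below the second eigenvalue, because the off-diagonal entries of $H$ are nonpositive.

{\em Probability of a deep well.} Fix $0<\theta'<\theta$, and let $B$ be a union of at most two small cubes. Far enough along the sequence,
\begin{align}
&\mathbb P(B\text{ supports a function below }\lambda_\theta)\le e^{-\theta'\ell},
\label{one}\\
&\mathbb P(B\text{ supports two functions below }\lambda_\theta\text{ with disjoint supports})\le e^{-2\theta'\ell}.
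\label{two}
\end{align}

To prove this, fix a small $\epsilon$. The set of configurations with $X\le\epsilon$ in (\ref{local}) eventually has probability at least $1/2$. By the Gaussian isoperimetric inequality \cite{lt}, except with probability $e^{-\rho^2/2}$ we can write $g=g'+h$, with $g'$ in this set and $\|h\|\le\rho$. Let $\psi=u(g')\phi$ with $\|\phi\|=1$, and suppose that the norm of $h$ on the support of $\phi$ is at most $\sqrt{2\theta'\ell}$. Then (\ref{local}) and the Cauchy--Schwarz inequality give
\[
\langle\psi,(H+v^2w)\psi\rangle\ge(1-\epsilon)\|\nabla\phi\|^2-(1+\epsilon)\sqrt{2\theta's}\,\|\phi\|_4^2-\epsilon\cE\ge-(1-\epsilon)\,\cE\Big(\frac{(1+\epsilon)^2}{(1-\epsilon)^2}\theta's\Big)-\epsilon\cE.
\]
Since $\|\psi\|^2\ge1-\epsilon$, Eq.~(\ref{regular}) shows that $\psi$ is not below $\lambda_\theta$ if $\epsilon$ is small. Taking $\rho^2=2\theta'\ell$ proves (\ref{one}). Taking $\rho^2=4\theta'\ell$ proves (\ref{two}), because one of two disjoint sets carries at most half of $\|h\|^2$.

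{\em Ground state energy.} For $\theta>1$, Eq.~(\ref{one}) shows that w.h.p.\ no small cube of the cover supports a function below $\lambda_\theta$. By (\ref{ims}), $E_0\ge\lambda_\theta-Cm^2/K^2$. Letting $\theta\downarrow1$ and $K\to\infty$ gives the lower bound in (\ref{E0}).

For the upper bound, choose a normalized $\phi$ that attains (\ref{depth}) up to $\epsilon\cE$ and is supported in a small cube, with $K$ depending on $\epsilon$. In case A this is the function used for (\ref{smalls}). In case B it is a fixed function of finite support, a single site if $s\to\infty$. Because $\cE(4s)\lesssim\cE$, both terms in (\ref{depth}) are $O(\cE)$ for this $\phi$.

Take $e^{(1+o(1))\ell}$ disjoint translates $\phi_i$. The vectors $a_i=\phi_i^2/\|\phi\|_4^2$ are orthonormal, so the $\xi_i=\langle g,a_i\rangle$ are independent standard Gaussians. With fresh independent copies $\xi_i'$, the field $g'=g+\sum_i(\xi_i'-\xi_i)a_i$ has the law of $g$ and is independent of all the $\xi_i$. At the index $i$ that minimizes $\xi_i$ we have $\xi_i-\xi_i'=-(1+o(1))\sqrt{2\ell}$. By independence, (\ref{local}) applies to $g'$ in that cube. The function $\psi=u(g')\phi_i$ thus has norm $1+o(1)$, and
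\[
\langle\psi,(H+v^2w)\psi\rangle=\|\nabla\phi\|^2-\sqrt{2s}\,\|\phi\|_4^2+o(\cE)\le-(1-\epsilon)\cE+o(\cE).
\]
This completes the proof of (\ref{E0}).

{\em Number of deep levels.} We apply (\ref{one}) and (\ref{two}) with $\theta=2/3$ and $\theta'=3/5$. W.h.p.\ no small cube of the cover has two eigenvalues $\le\lambda_{2/3}$. By Markov's inequality, w.h.p.\ at most $e^{\ell/2}$ cubes have one. For each of these, require $\chi_B\psi$ to be orthogonal to the corresponding eigenvector. On the resulting subspace, (\ref{ims}) gives $H\ge\lambda_{2/3}-Cm^2/K^2\ge\lambda_{3/4}$ for large $K$. The min-max principle yields (\ref{count}).

{\em The gap.} As in Sznitman's work on Poisson obstacles \cite{sznitman}, the idea is that a small change of the disorder separates competing wells. Use a cover by cubes of side $R\approx\ell^3/m$, and suppose that $E_1-E_0<m^2\ell^{-6}$. Localizing the positive and negative parts of the second eigenvector gives two functions with disjoint supports, in cubes $B_+$ and $B_-$, both below $E_0+\tau$ with $\tau=CR^{-2}$.

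Suppose first that $B_+$ and $B_-$ intersect. Localizing once more, and using (\ref{E0}) with $K$ large, we find two functions with disjoint supports below $\lambda_{2/3}$. They lie in small cubes at distance $O(R)$. There are $e^{(1+o(1))\ell}$ such pairs of cubes, so by (\ref{two}) the probability of this event tends to zero.

Suppose next that $B_+$ and $B_-$ are disjoint. Let $E(B)$ be the lowest eigenvalue of $H$ restricted to $B$, and let $E^*(B)$ be the minimum of $E(B')$ over the cubes $B'$ disjoint from $B$. All these numbers are at least $E_0$, so $|E(B)-E^*(B)|\le\tau$ for $B=B_+$.

For a given $B$, condition on everything except $\xi=|B|^{-1/2}\sum_{x\in B}g_x$. Then $E^*(B)$ is fixed and $E(B)-E^*(B)=v|B|^{-1/2}(\xi-\xi_*)$ for some number $\xi_*$. The event in question is $|\xi-\xi_*|\le\tau'$, where $\tau'\lesssim R^{-1/2}/v\lesssim1/\ell$ by (\ref{entropy}). If $\xi_*\ge-2\sqrt\ell$, its probability is $\lesssim\tau'\sqrt\ell\;\mathbb P(\xi<\xi_*)$, by the usual bound on the Gaussian hazard rate. Otherwise it is at most $e^{-3\ell/2}$. Therefore
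\[
\sum_B\mathbb P\big(|E(B)-E^*(B)|\le\tau\big)\lesssim\ell^{-1/2}\,\E\,\#\{B:E(B)<E^*(B)\}+e^{-\ell/3}.
\]
Any two cubes with $E(B)<E^*(B)$ intersect, so their number is bounded. This proves (\ref{gap}).

\section{Shift of the Critical Temperature}

We begin with case A, where $\cE=m^2$. The main step is to show that, for fixed $\theta>1$ and $\mu_\theta=-v^2w-\theta^2m^2$,
\begin{equation}
\mathcal G_\theta\equiv\frac1{N_S}\Tr(H-\mu_\theta)^{-1}=w-\frac{\theta m}{4\pi}+o(m).
\label{trace}
\end{equation}
While proving it we rename $\theta m$ as $m$, so that $\mu=-v^2w-m^2$, and we put $G=(H-\mu)^{-1}$. By (\ref{E0}), the translation invariant event $\Omega=\{H-\mu\ge cm^2\}$ holds w.h.p.\ for a suitable $c$.

{\em A trial Green function.} Let $y=Y-Y_0$ and $A_b=y_x+y_{x'}$. Define $q(\phi,\phi')=\langle e^y\phi,(H-\mu)e^y\phi'\rangle$ and $q_0(\phi,\phi')=\langle\phi,(-\Delta+m^2)\phi'\rangle$. By (\ref{form}), $q=q_0+\cB$ with
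\begin{equation}
\cB(\phi,\phi')=\sum_b(e^{A_b}-1)\nabla_b\phi\,\nabla_b\phi'+\sum_xU_x\phi_x\phi'_x,\qquad U=e^{-2Y_0}P+m^2(e^{2y}-1).
\label{B}
\end{equation}
Since $y_0=0$, completing the square shows that on $\Omega$, for any function $\zeta$,
\begin{equation}
G(0,0)=2\zeta_0-q(\zeta,\zeta)+\sup_\phi\frac{\cR(\phi)^2}{q(\phi,\phi)},\qquad\cR(\phi)=q(\zeta,\phi)-\phi_0.
\label{square}
\end{equation}

Let $\cB_j$ and $U_j$ be the terms of order $v^j$ in $\cB$ and $U$, at fixed $g$ and $m$. From (\ref{P}), $U_1=m^2(2y-Y)$ and $U_2=P^{(2)}+2m^2y(y-Y)$. From (\ref{Phi}),
\begin{equation}
U=-\Delta\tilde\Phi+\tilde U,\qquad\tilde\Phi=e^{-2Y_0}\Phi,\qquad\nabla\tilde\Phi\prec m\delta,\qquad\tilde U,\,U_1\prec m^2\delta.
\label{U}
\end{equation}
We choose
\begin{equation}
\zeta=\gamma+\eta,\qquad\eta=-\gamma*(V\gamma)-y\gamma.
\end{equation}
Expanding the definition of $q$, and using $q_0(\gamma,\phi)=\phi_0$ and $y_0=0$, we find
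\begin{align*}
\cB_1(\gamma,\phi)&=q_0(y\gamma,\phi)+\langle V\gamma,\phi\rangle=-q_0(\eta,\phi),\\
\cB_2(\gamma,\gamma)&=q_0(y\gamma,y\gamma)+2\langle y\gamma,V\gamma\rangle+v^2w\|\gamma\|^2.
\end{align*}
It follows that
\begin{align}
\cR(\phi)&=(\cB-\cB_1)(\gamma,\phi)+\cB(\eta,\phi),
\label{R}\\
2\zeta_0-q(\zeta,\zeta)&=\Pi_0-(\cB-\cB_1-\cB_2)(\gamma,\gamma)-2(\cB-\cB_1)(\gamma,\eta)-\cB(\eta,\eta),
\label{value}
\end{align}
where
\begin{equation}
\Pi_0=\gamma(0)-\langle\gamma,V\gamma\rangle+\langle V\gamma,\gamma*(V\gamma)\rangle-v^2w\|\gamma\|^2
\end{equation}
is ordinary second-order perturbation theory for $G(0,0)$.

{\em Size of the corrections.} The Gaussian fields in these formulas satisfy
\begin{equation}
A_b\prec\min(v\sqrt r,\delta),\qquad\eta\prec v\sqrt r\,\omega,\qquad\nabla\eta\prec v\sqrt r\,\omega/r.
\label{eta}
\end{equation}
The first two bounds follow from (\ref{green}) and (\ref{cov}). For the third, write
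\[
\eta_{x'}-\eta_x=-\sum_zV_z[\gamma(x'-z)-\gamma(x-z)][\gamma(z)-\gamma(x)]-y_{x'}[\gamma(x')-\gamma(x)].
\]
The last term obeys the bound by (\ref{cov}). In the variance of the sum, use $|\gamma(z)-\gamma(x)|\lesssim|z-x|\,\omega(x)/r(x)$ when $|z-x|\le|x|/2$, and $|\gamma(z)-\gamma(x)|\lesssim1/r(z)+1/r(x)$ otherwise. Each region contributes $O(v^2r^{-3}e^{-cm|x|})$, as required.

We can now bound the last three terms of (\ref{value}).
\begin{itemize}
\item Their bond parts are $\prec\sum_x(v\sqrt r)^3\omega^2/r^2\lesssim v^3m^{-1/2}\lesssim m\delta^3$.
\item The site parts that contain $\eta$ are, by (\ref{U}) and a summation by parts, $\prec m\delta\sum_xv\sqrt r\,\omega^2/r\lesssim m\delta^2$.
\item The remaining part is $\sum_x(U-U_1-U_2)\gamma^2$. Its terms with $P$ and $P^{(2)}$ are $\prec m\delta$, by (\ref{weak}) with $a=\gamma^2$. Its other terms are $\prec m^2\delta\|\gamma\|^2\lesssim m\delta$.
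\end{itemize}
Hence $2\zeta_0-q(\zeta,\zeta)-\Pi_0\prec m\delta$.

Similarly, (\ref{U}), (\ref{R}) and (\ref{eta}) give
\[
\cR(\phi)=\sum_b\alpha_b\nabla_b\phi+\sum_x\beta_x\phi_x,\qquad\alpha\prec m\delta\,\omega,\qquad\beta\prec m\delta\,\omega/r.
\]
Take a cover by small cubes, with $K$ fixed, and put $\phi_B=\chi_B\phi$, so that $\phi=\sum_B\chi_B\phi_B$. The H\"older and Sobolev inequalities give $|\cR(\chi_B\phi_B)|\le d_B\|\phi_B\|_*$, with
\[
d_B=C\big(\|\alpha\|_{2,B}+\|\beta\|_{6/5,B}\big)\prec m^{1/2}\delta\,e^{-cm\,{\rm dist}(0,B)}.
\]
On $\Omega$ we have $m^2\|e^y\phi\|^2\lesssim q(\phi,\phi)$ for every $\phi$. Combined with (\ref{coercive}), this gives $\|\phi_B\|_*^2\le Z_B\,q(\phi_B,\phi_B)$ on $\Omega$, for random variables $Z_B\prec1$. Combined with (\ref{ims}), it gives $\sum_Bq(\phi_B,\phi_B)\lesssim q(\phi,\phi)$. By the Cauchy--Schwarz inequality, the supremum in (\ref{square}) is then at most $C\sum_BZ_Bd_B^2\prec m\delta^2$.

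We have shown that $\E\big[|G(0,0)-\Pi_0|\,;\Omega\big]\lesssim m\delta$. The same bound holds at every site $z$ for the translate $\Pi_z$. It remains to compute
\[
\frac1{N_S}\sum_z\Pi_z=\gamma(0)-\|\gamma\|^2\Big(v^2w+\frac1{N_S}\sum_xV_x\Big)+\frac1{N_S}\sum_{x,x'}V_xV_{x'}\,\gamma(x-x')\,(\gamma*\gamma)(x-x').
\]
Its variance is $\lesssim v^2/(N_Sm^2)+v^4/(N_Sm^3)=o(m^2)$, since $N_Sm^3\to\infty$. As $\|\gamma\|^2=(1+o(1))/8\pi m$, its mean is
\begin{equation}
\gamma(0)-v^2[w-\gamma(0)]\,\|\gamma\|^2=\gamma(0)-(1+o(1))\frac{v^2}{32\pi^2}.
\label{mean}
\end{equation}
Since $v^2=o(m)$, this proves (\ref{trace}). We now restore the meaning $m=\sqrt\cE$.

The term $-v^2/32\pi^2$ in (\ref{mean}) is exactly the correction found in \cite{dfst09}, from which Eq.~(\ref{old}) follows. That calculation puts the chemical potential at the renormalized edge $-v^2w$, that is, it takes $m=0$. It thereby omits the term $-m/4\pi$ in $\gamma(0)$, which is larger by a factor of order $\ell$.

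{\em The saturated density.} Let $\mathcal G=N_S^{-1}\sum_{j\ge1}(E_j-E_0)^{-1}$, and fix $1<\theta<3/2$. By (\ref{E0}), $\mathcal G\ge\mathcal G_\theta-O(1/N_Sm^2)=\mathcal G_\theta-o(m)$.

For an upper bound, Eqs.~(\ref{count}) and (\ref{gap}) show that the levels below $\lambda_{3/4}$ contribute at most $e^{\ell/2}\ell^6/(N_Sm^2)=o(m)$ to $\mathcal G$. All other levels have $E_j-E_0\ge cm^2$ w.h.p., by (\ref{regular}) and (\ref{E0}). For them,
\[
\frac1{E_j-E_0}-\frac1{E_j-\mu_\theta}\le C(\theta-1)\Big[\frac1{E_j-\mu_\theta}-\frac1{E_j-\mu_2}\Big],
\]
with $C$ independent of $\theta$. Thus $\mathcal G\le\mathcal G_\theta+C(\theta-1)(\mathcal G_\theta-\mathcal G_2)+o(m)$. Using (\ref{trace}) and letting $\theta\downarrow1$, we get
\begin{equation}
\mathcal G=w-\frac m{4\pi}+o(m).
\label{reduced}
\end{equation}

To pass to the Bose distribution, write $n_T(E)=T/E+\nu_T(E)$. Let $T_0$ be half the clean critical temperature at filling $f_0$. For $T\ge T_0$, the function $\nu_T$ and its first two derivatives are uniformly bounded on the real line. For symmetric matrices $M$ and $W$,
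\[
\big|\Tr[\nu_T(M+W)-\nu_T(M)-\nu_T'(M)W]\big|\le\tfrac12\sup|\nu_T''|\;\Tr W^2.
\]
Take $M=-\Delta$ and $W=V-E_0$, and note that $\nu_T'(-\Delta)$ has a constant diagonal. Then $N_S^{-1}\Tr\nu_T(H-E_0)$ differs from the Brillouin zone average of $\nu_T(E_{\bf k})$ by $O(v^2+m^2+1/L)=o(m)$ in probability. Together with (\ref{reduced}) this gives, uniformly for $T\ge T_0$,
\begin{equation}
\frac1{N_S}\sum_{j\ge1}n_T(E_j-E_0)=F(T,0)-T\Big[\frac m{4\pi}+o(m)\Big].
\label{density}
\end{equation}
By (\ref{watson}), $F(T,m^2)$ has the same expansion. The derivative
\begin{equation}
I(T)=\partial_TF(T,0)=\int_{BZ}\frac{d{\bf k}}{(2\pi)^3}\frac{E_{\bf k}}{4T^2\sinh^2(E_{\bf k}/2T)}
\label{I}
\end{equation}
is positive and continuous, and increases to $w$ as $T\to\infty$. We may therefore linearize (\ref{density}) at $T_c^{(0)}$, uniformly in $f\ge f_0$. Both $T_c/T_c^{(0)}-1$ and $T_*(\cE)/T_c^{(0)}-1$ are then equal to $(1+o(1))\,m/[4\pi I(T_c^{(0)})]$.

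{\em Case B.} From $n_{T_*}(\cE+12)\le f\le n_{T_*}(\cE)$ we get
\begin{equation}
\frac{\cE}{\ln(1+1/f)}\le T_*(\cE)\le\frac{\cE+12}{\ln(1+1/f)}.
\label{Tstar}
\end{equation}
So $T\lesssim f\cE$ for all $T\le2T_*(\cE)$. For such $T$, the levels below $\lambda_{3/4}$ contribute $O(f\cE\ell^6e^{-\ell/2})=o(f)$ to the left side of (\ref{Tc}). For the other levels, $n_T(E)$ coincides with $n_T(\max(E,c\cE))$. This function is $O(f)$ and has Lipschitz constant $O(f/\cE)$.

By Lidskii's inequality \cite{bhatia}, the ordered eigenvalues of $H-E_0$ and of $-\Delta+\cE$ differ on average by at most $N_S^{-1}\sum_x|V_x-E_0-\cE|=o(\cE)$. The left side of (\ref{Tc}), evaluated at $T$, is therefore $F(T,\cE)+o(f)$. Since $F(T,\cE)/T$ increases with $T$, it follows that $T_c/T_*(\cE)\to1$.

Moreover, $En_T(E)$ decreases with $E$, so $F(T_*,0)\ge(1+\cE/12)f$. Since $I\le w$ and $T_c^{(0)}\lesssim f$, this implies $T_*-T_c^{(0)}\gtrsim T_c^{(0)}$. Thus the error $o(T_*)$ is negligible compared with the shift.

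{\em Result.} Combining the two cases, we have proved that along every sequence satisfying (\ref{regime}), in probability,
\begin{equation}
\boxed{\ \delta T_c=(1+o(1))\Big[T_*\big(\cE(3v^2\ln(Lv^2))\big)-T_c^{(0)}\Big]\ }
\label{main}
\end{equation}
with $T_*$ and $\cE$ defined in (\ref{F}) and (\ref{depth}). When $v^2\ln(Lv^2)\to0$, Eq.~(\ref{smalls}) gives $m=(1+o(1))\,3v^2\ln(Lv^2)/2\cN$, so that at every filling
\begin{equation}
\frac{\delta T_c}{T_c^{(0)}}=(1+o(1))\,\frac{3\,v^2\ln(Lv^2)}{8\pi\cN\,I(T_c^{(0)})}.
\label{weakshift}
\end{equation}
For $f\to\infty$ we have $I(T_c^{(0)})\to{\sf W}(1)/6$, and (\ref{weakshift}) becomes Eq.~(\ref{new}). At fixed $v$ and $L\to\infty$, Eq.~(\ref{Tstar}) gives instead
\begin{equation}
T_c=(1+o(1))\,\frac{v\sqrt{6\ln L}}{\ln(1+1/f)}.
\label{fixedv}
\end{equation}

\section{Conclusions}

We have obtained the leading shift of the condensation temperature of an ideal lattice Bose gas with Gaussian on-site energies, with control of all orders in the disorder. The shift is asymptotically the same in almost all samples and is positive at every filling. In the regime (\ref{regime}) the decrease predicted at small filling in \cite{dfst08} therefore does not occur.

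For weak disorder and large filling, the shift exceeds the first-order value (\ref{old}) by the factor $(12\pi/\cN)\ln(Lv^2)\approx2\ln(Lv^2)$. The first-order term does appear in our expansion, in Eq.~(\ref{mean}), but it is subleading. At fixed disorder $T_c$ has no finite thermodynamic limit, and Eq.~(\ref{fixedv}) gives its rate of growth.

These results are asymptotic, and the expansion parameter $\delta$ is only logarithmically small. They do not cover samples with $Lv^2$ of order one or smaller, such as the lattices with $L\le10$ studied numerically in \cite{dfst08}. Nor do they apply to a repulsive gas, in which a single well cannot hold the condensate.

\end{document}
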